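\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S}
\newcommand{\topt}{t_{\mathrm{opt}}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Hypercontractivity phase transition on the sphere]{The hypercontractivity phase transition of the Poisson semigroup on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

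\begin{abstract}
We prove that the Poisson semigroup on $\Sph^n$, normalized to have spectral gap one, has a unique critical exponent $q_n>2$ in every dimension $n\ge4$: for $q>2$,
$$\text{$\topt(2,q)=\tfrac12\log(q-1)$ if and only if $q\ge q_n$.}$$
For $4\le n\le27$, the exponent $q_n$ is the root of an explicit equation and the transition is of second order. For every $n\ge28$ it is strictly larger than this root and the transition is of first order. We also find the asymptotics of $q_n$ as $n\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations and main results}
Let $\Sph^n\subset\mathbb R^{n+1}$ be the unit sphere with its uniform probability measure $\sigma$. We study the Poisson semigroup
\[
P_t=e^{-t\Lambda},\qquad \Lambda=\sqrt{-\Delta_{\Sph^n}/n},
\]
where the factor $1/n$ makes the spectral gap equal to one. For $1<p<q<\infty$, put
\[
\topt(p,q):=\inf\{t\ge0:\|P_t\|_{L^p(\sigma)\to L^q(\sigma)}\le1\}.
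\]
Testing on $1+\varepsilon\omega_1$, where $\omega_1$ is a coordinate function, gives the familiar bound
\begin{equation}\label{eq:lower}
\topt(p,q)\ge\tau(p,q):=\frac12\log\frac{q-1}{p-1}.
\end{equation}
We call the pair $(p,q)$ \emph{sharp} if equality holds.

Mueller and Weissler \cite{MW} proved that every pair is sharp for the heat semigroup on the sphere, and asked what happens for the Poisson semigroup. Frank and Ivanisvili \cite{FI} showed that every pair is sharp when $n\le3$, and that a fixed pair with $q>2$ is not sharp once $n$ is large enough. They left the dimensions $n\ge4$ as an open problem.

Recently Cao, Fan, Han, Qiu and Wang \cite{CFHQW} found that a single semigroup can have both sharp and non-sharp pairs. They called this a \emph{hypercontractivity phase transition}, and constructed three-state chains with a prescribed transition point. Our first theorem shows that the Poisson semigroup has such a transition in every dimension left open in \cite{FI}.

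\begin{maintheorem}\label{thm:A}
For every $n\ge4$ there is $q_n\in(6,\infty)$ such that, for $q>2$,
\[
\topt(2,q)=\frac12\log(q-1)\quad\Longleftrightarrow\quad q\ge q_n .
\]
Moreover, the equation
\begin{equation}\label{eq:critical}
(q-1)^{\sqrt{2+2/n}-1}=\frac{(n+1)q-n}{q+n}
\end{equation}
has a unique solution $q_n^{\loc}$ in $(2,\infty)$, and
\[
q_n=q_n^{\loc}\quad(4\le n\le27),\qquad\qquad q_n>q_n^{\loc}\quad(n\ge28).
\]
\end{maintheorem}

For example, $q_4\approx6.80$, $q_5\approx14.87$, $q_8=32+8\sqrt{15}$ and $q_{27}\approx1877$.

The change at $n=28$ is a change in the nature of the transition. Write $q'=q/(q-1)$.

\begin{maintheorem}\label{thm:B}
Fix $n\ge4$. As $q\uparrow q_n$,
\[
\topt(2,q)-\frac12\log(q-1)\asymp
\begin{cases}
(q_n-q)^2,&4\le n\le27,\\
q_n-q,&n\ge28,
\end{cases}
\]
with implied constants depending on $n$. The critical inequality
$\|P_{\tau(2,q_n)}f\|_2\le\|f\|_{q_n'}$
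is an equality for some nonconstant $f\ge0$ if and only if $n\ge28$.
\end{maintheorem}

Thus $q\mapsto\topt(2,q)$ is differentiable at $q_n$ when $n\le27$, and is not differentiable there when $n\ge28$. In high dimensions we determine $q_n$ up to a factor $1+o(1)$.

\begin{maintheorem}\label{thm:C}
Let $y_*\approx0.318$ be the positive root of $y^y(1+y)^{1+y}=1$, and put
\[
A=\frac{2y_*\log(1/y_*)}{\sqrt{y_*(1+y_*)}}\approx1.125,\qquad
B=\frac{2\log(1/y_*)}{1+y_*}\approx1.736 .
\]
Then $\log q_n=A\sqrt n+B+O(n^{-1/2}\log n)$ as $n\to\infty$.
\end{maintheorem}

Duality and the semigroup law carry Theorem~\ref{thm:A} to other pairs.

\begin{corollary}\label{cor:pairs}
Let $n\ge4$ and $q>2$. Each of the pairs $(2,q)$, $(q',2)$ and $(q',q)$ is sharp if and only if $q\ge q_n$. Every pair $(p,q)$ with $1<p\le q_n'$ and $q\ge q_n$ is sharp.
\end{corollary}

Together with \cite{FI}, the picture consists of three regimes:
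\begin{itemize}
\item $n\le3$: \emph{no transition.} All pairs are sharp.
\item $4\le n\le27$: \emph{a second-order transition.} Sharpness is lost through small perturbations of the constants, at the root of \eqref{eq:critical}.
\item $n\ge28$: \emph{a first-order transition.} Sharpness is lost earlier, to a competitor at positive distance from the constants.
\end{itemize}

\begin{remark*}
We do not obtain a formula for $\topt(2,q)$ when $q<q_n$, and we do not decide the pairs outside Corollary~\ref{cor:pairs}. These parts of the problem in \cite{FI} are not settled here.
\end{remark*}

\subsection{Comparison with earlier results}
On the circle, sharpness of all pairs is due to Weissler \cite{W}. The sphere carries a second Poisson semigroup, which multiplies harmonics of degree $k$ by $e^{-tk}$. For that semigroup all pairs are sharp in every dimension, by Janson \cite{J} for $n=2$ and Beckner \cite{B92} in general. Recent work on cycles and free groups \cite{FIcycles,Yao1,Yao2} also proves sharpness of all pairs at once, through a logarithmic Sobolev inequality and Gross's theorem \cite{G}. That route cannot locate a transition, since it treats all exponents together. Boundedness of subordinated semigroups, as opposed to contractivity, is studied in \cite{HZ}.

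The closest work is \cite{FI}. Its positive result compares the eigenvalues of $\Lambda$ with those in Beckner's conformal logarithmic Sobolev inequality. Its negative result tests on single spherical harmonics, and a numerical computation there shows that $(2,4)$ is not sharp for $n=13$. Theorem~\ref{thm:A} shows that $(2,4)$, and even $(2,6)$, is not sharp for any $n\ge4$. We also recall an informal announcement by Ivanisvili in 2026 of an AI-assisted counterexample on $\Sph^4$. We cannot give a written reference for it, and we claim no priority for the mere existence of a non-sharp pair in dimension four.

From \cite{CFHQW} we take the plan of finding a local threshold and then asking whether it is global. Equation \eqref{eq:critical} is the analogue of their transition curve. For their chains the local threshold is always the global one, whereas on the sphere this holds exactly up to dimension $27$.

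Our main external tool is Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{L}, used at each fixed exponent. Comparing multipliers with its eigenvalues is a known technique; see \cite{B92,B93,DZ}. Its conformal extremizers show that the comparison in degree two is also necessary, and this gives the exact threshold for $n\le27$. For $n\ge28$ the comparison no longer identifies the threshold, and it is not even clear that the sharp exponents form a half-line. We prove that they do in Section~\ref{sec:global}. As in Gross's argument we differentiate in the exponent. The entropy inequality that this requires is proved only for maximizers, using their Euler--Lagrange equation.

\section{Spherical harmonics and maximizers}

Throughout, $n\ge4$, $N=n+1$, $\E$ denotes integration against $\sigma$, and $\langle f,g\rangle=\E fg$. Since $P_t$ preserves positivity, it is enough to consider real functions. The parameters $q,p,\theta,\tau$ are always related by
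\[
q>2,\qquad p=q',\qquad \theta=p-1=\frac1{q-1}=e^{-2\tau}.
\]
Thus $\tau=\tau(2,q)=\tau(p,2)$.

\subsection{Lieb's inequality}
Let $f_k$ be the component of $f$ in the space of spherical harmonics of degree $k$. This space has dimension $d_k$ with $\binom{n+k-1}{k}\le d_k\le\binom{n+k}{k}$, and $\Lambda$ acts on it as
\[
\lambda_k=\sqrt{k(k+n-1)/n}.
\]
By subordination to the heat semigroup, $P_t$ has for $t>0$ a smooth, symmetric, strictly positive kernel. The maximum of this kernel is $\sum_ke^{-t\lambda_k}d_k$.

We use the following form of the sharp Hardy--Littlewood--Sobolev inequality. It is Lieb's theorem \cite{L} for the kernel $|\omega-\omega'|^{-2n/q}$, combined with the Funk--Hecke formula; see \cite{B93,FL}.

\begin{theorem}[Lieb]\label{thm:HLS}
Put $\gamma_0=1$ and $\gamma_k=\gamma_k(\theta)=\prod_{j=0}^{k-1}\frac{j+n/q}{j+n/p}$. Then
\begin{equation}\label{eq:HLS}
\sum_{k\ge0}\gamma_k\|f_k\|_2^2\le\|f\|_p^2\qquad(f\in L^2).
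\end{equation}
Equality holds if and only if, after a rotation, $f$ is a multiple of
\[
\varphi_a(\omega)=(1-a\omega_1)^{-n/p}\quad\text{for some }a\in[0,1).
\]
\end{theorem}

\subsection{The variational problem}
For $t>0$, define
\[
\kappa(t,\theta):=\sup_{f\ne0}\frac{\langle f,P_{2t}f\rangle}{\|f\|_p^2}
=\|P_t\|_{p\to2}^2=\|P_t\|_{2\to q}^2=\|P_{2t}\|_{p\to q}.
\]
The equalities follow from duality and $P_{2t}=P_tP_t$. Constants give $\kappa\ge1$, and $\kappa$ is nonincreasing in $t$. A \emph{maximizer} is a function $f\ge0$ with $\|f\|_p=1$ that attains the supremum.

\begin{lemma}\label{lem:max}
Maximizers exist. Each of them is smooth, strictly positive, and satisfies
\begin{equation}\label{eq:EL}
P_{2t}f=\kappa(t,\theta)f^\theta .
\end{equation}
The function $\kappa$ is continuous on $(0,\infty)\times(0,1)$. If $(t_i,\theta_i)\to(t,\theta)$ in this set, then any sequence of maximizers for $(t_i,\theta_i)$ has a subsequence converging uniformly to a maximizer for $(t,\theta)$.
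\end{lemma}

\begin{proof}
The operator $P_t:L^p\to L^2$ is compact and $|P_tf|\le P_t|f|$, so a maximizer exists. Its Euler--Lagrange equation is \eqref{eq:EL}, which gives positivity and smoothness.

Let $f^{(i)}$ be maximizers for $(t_i,\theta_i)$ and put $\kappa_i=\kappa(t_i,\theta_i)$. Since $\|f^{(i)}\|_1\le1$, the numbers $\kappa_i$ are bounded and the functions $P_{2t_i}f^{(i)}$ are bounded in $C^1$. By \eqref{eq:EL}, a subsequence of $f^{(i)}$ converges uniformly to some $f$. Along it, $\kappa_i\to\langle f,P_{2t}f\rangle$, and $\|f\|_p=1$. Testing with fixed bounded functions gives $\liminf\kappa_i\ge\kappa(t,\theta)$. Hence $f$ is a maximizer and $\kappa_i\to\kappa(t,\theta)$.
\end{proof}

We abbreviate $\kappa(\theta):=\kappa(\tau,\theta)$. Note that $\langle f,P_{2\tau}f\rangle=\sum_k\theta^{\lambda_k}\|f_k\|_2^2$. By \eqref{eq:lower} and the lemma,
\[
(2,q)\text{ is sharp}\quad\Longleftrightarrow\quad\kappa(\theta)=1 .
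\]

\section{The local phase transition}

\subsection{A sequence of discriminants}
For $j\ge1$, put
\[
b_j=\lambda_{j+1}-\lambda_j,\qquad c_j=\frac n{n+2j},\qquad v_j=\artanh c_j=\frac12\log\Bigl(1+\frac nj\Bigr),
\]
and
\[
D_j(\tau):=b_j\tau-\artanh(c_j\tanh\tau).
\]
We have $\gamma_1=\theta=\theta^{\lambda_1}$. Since $\tanh\tau=(1-\theta)/(1+\theta)$,
\begin{equation}\label{eq:ratio}
\frac{\gamma_{j+1}}{\gamma_j}=\frac{j+(n+j)\theta}{n+j+j\theta}=e^{-2\artanh(c_j\tanh\tau)} .
\end{equation}
Therefore
\begin{equation}\label{eq:sumD}
\log\frac{\gamma_k}{\theta^{\lambda_k}}=2\sum_{j=1}^{k-1}D_j(\tau)\qquad(k\ge2).
\end{equation}

\begin{lemma}\label{lem:D}
For $j\ge1$ and $\tau>0$, one has $n^{-1/2}\le b_j<1$ and $D_j(\tau)>b_j\tau-v_j$. If $b_j\ge c_j$, then $D_j>0$ on $(0,\infty)$. If $b_j<c_j$, then $D_j$ has exactly one positive zero. It is negative before this zero, positive after it, and has positive derivative there.
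\end{lemma}

\begin{proof}
The sequence $\lambda_k$ is strictly concave and $\lambda_1-\lambda_0=1$, so $b_j<1$. Moreover,
\begin{equation}\label{eq:bj}
b_j(\lambda_j+\lambda_{j+1})=\frac{n+2j}{n}=\frac1{c_j},
\end{equation}
and $\sqrt n\,\lambda_j\le j+(n-1)/2$. These give $b_j\ge n^{-1/2}$. The bound on $D_j$ follows from $\tanh\tau<1$. Finally,
\[
D_j'(\tau)=b_j-c_j\frac{1-\tanh^2\tau}{1-c_j^2\tanh^2\tau}
\]
increases strictly from $b_j-c_j$ to $b_j$, and $D_j(0)=0$.
\end{proof}

\subsection{A necessary condition and a sufficient condition}

\begin{proposition}\label{prop:criterion}
\leavevmode
\begin{enumerate}
\item If $\sum_{j=1}^{k-1}D_j(\tau)\ge0$ for all $k\ge2$, then $(2,q)$ is sharp.
\item If $D_1(\tau)<0$, or if $D_1(\tau)=0$ and $D_2(\tau)<0$, then $(2,q)$ is not sharp.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from \eqref{eq:HLS} and \eqref{eq:sumD}. For part (2), the equality case of Theorem~\ref{thm:HLS} gives
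\begin{equation}\label{eq:conformal}
\langle\varphi_a,P_{2t}\varphi_a\rangle-\|\varphi_a\|_p^2=\sum_{k\ge1}\bigl(e^{-2t\lambda_k}-\gamma_k\bigr)\|(\varphi_a)_k\|_2^2 .
\end{equation}
All the coefficients in parentheses lie in $[-1,1]$. The binomial series of $\varphi_a$ has positive coefficients, and $\omega_1^k$ has a nonzero component in degree $k$ and none in higher degrees. Hence, for fixed $k$ and $a\downarrow0$,
\begin{equation}\label{eq:conformal-size}
\|(\varphi_a)_k\|_2^2\asymp a^{2k},\qquad\sum_{l>k}\|(\varphi_a)_l\|_2^2=O(a^{2k+2}),
\end{equation}
uniformly for $1<p<2$. Take $t=\tau$. Under either hypothesis, the first nonzero coefficient in \eqref{eq:conformal} is positive. So \eqref{eq:conformal} is positive for small $a$.
\end{proof}

\subsection{Maximizers near the constant function}
The next lemma is needed only for Theorem~\ref{thm:B}.

\begin{lemma}\label{lem:small}
Let $\theta_*=e^{-2\tau_*}\in(0,1/2)$. Consider a sequence $(t,\theta)\to(\tau_*,\theta_*)$ and corresponding nonconstant maximizers $f$ which converge uniformly to $1$. Put $\varepsilon=\|f_1\|_2$. Then eventually $\varepsilon>0$, and
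\[
\|f_2\|_2\asymp\varepsilon^2,\qquad\|f_3\|_2\asymp\varepsilon^3,\qquad\sum_{k\ge3}\|f_k\|_2^2=O(\varepsilon^6).
\]
\end{lemma}

\begin{proof}
Rescale $f$ so that $\E f=1$. Put $\delta=\|f-1\|_\infty$, $V=P_{2t}(f-1)$, $\alpha=1/\theta$ and $\mu_k=e^{-2t\lambda_k}$. By \eqref{eq:EL}, $f=c(1+V)^\alpha$ for a constant $c$. Since $\E V=0$ and $\|V\|_\infty\le\delta$, we have $c=1+O(\delta^2)$ and
\begin{equation}\label{eq:taylor}
f=c\Bigl[1+\alpha V+\binom\alpha2V^2+\binom\alpha3V^3\Bigr]+O(\delta^4)
\end{equation}
uniformly on the sphere. For $k\ge2$, one has $c\alpha\mu_k\le c\alpha\mu_2\to\theta_*^{b_1}<1$. Hence $I-c\alpha P_{2t}$ has a uniformly bounded inverse on the $L^2$-span of the degrees $k\ge2$.

Projecting \eqref{eq:taylor} onto these degrees gives $\|\sum_{k\ge2}f_k\|_2=O(\delta^2)$. As $P_{2t}$ maps $L^2$ to $L^\infty$, it follows that $V=\mu_1f_1+O(\delta^2)$ uniformly. Then \eqref{eq:taylor} gives $\delta\le C\varepsilon+C\delta^2$, so $\delta\asymp\varepsilon$.

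Now $V^2=\mu_1^2f_1^2+O(\varepsilon^3)$, and $f_1^2$ has components only in degrees $0$ and $2$. Projecting again, we obtain
\[
f_2=\beta\,(f_1^2)_2+O(\varepsilon^3),\qquad\beta=\frac{c\binom\alpha2\mu_1^2}{1-c\alpha\mu_2}\asymp1,\qquad\Bigl\|\sum_{k\ge3}f_k\Bigr\|_2=O(\varepsilon^3).
\]
Thus $V=\mu_1f_1+\mu_2\beta(f_1^2)_2+O(\varepsilon^3)$ uniformly. The functions $f_1\cdot(f_1^2)_2$ and $f_1^3$ have the same component in degree $3$, so
\[
(1-c\alpha\mu_3)f_3=c\Bigl[2\binom\alpha2\mu_1\mu_2\beta+\binom\alpha3\mu_1^3\Bigr](f_1^3)_3+O(\varepsilon^4).
\]
The bracket has a positive limit because $1/\theta_*>2$. Finally, $f_1$ is a linear function, so $\|(f_1^j)_j\|_2$ is a fixed positive multiple of $\varepsilon^j$.
\end{proof}

\section{Elementary analysis of the signs of \texorpdfstring{$D_j$}{Dj}}

\begin{proposition}\label{prop:signs}
For every $n\ge4$, the function $D_1$ has a unique positive zero $\tau^{\loc}$. The corresponding exponent $q_n^{\loc}$ is the unique solution of \eqref{eq:critical} in $(2,\infty)$, and $q_n^{\loc}>6$. Put $\theta^{\loc}=e^{-2\tau^{\loc}}$.
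\begin{enumerate}
\item If $4\le n\le27$, there is $\tau'\in(0,\tau^{\loc})$ such that $D_j(\tau)>0$ for all $j\ge2$ and $\tau\ge\tau'$.
\item If $n\ge28$, then $\theta^{\loc}<N^{-9/4}$ and $D_2(\tau^{\loc})<0$.
\end{enumerate}
\end{proposition}

\subsection{Two auxiliary functions of the dimension}
We regard $n\ge5$ as a real variable, and set
\[
r=\frac{b_1}{b_2},\quad M=1+\frac n2,\quad X(n)=\log N-r\log M,\quad Y(n)=\log\bigl(1+NM^{-1/b_2}\bigr).
\]

\begin{lemma}\label{lem:XY}
On $[5,\infty)$, the functions $b_1,b_2,Y$ are decreasing, and $r$ is increasing with $r<1.31$. The function $X$ is decreasing on $[7,\infty)$.
\end{lemma}

\begin{proof}
We have $\lambda_2^2=2+2/n$ and $\lambda_3^2=3+6/n$. The derivatives of $b_1$ and $b_2$ with respect to $1/n$ are $1/\lambda_2$ and $3/\lambda_3-1/\lambda_2$, both positive. The derivative of $1+1/r=(\lambda_3-1)/(\lambda_2-1)$ with respect to $1/n$ has the sign of
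\[
3\lambda_2(\lambda_2-1)-\lambda_3(\lambda_3-1)=3+\lambda_3-3\lambda_2>3+\sqrt3-3\cdot1.55>0 .
\]
So $r$ increases in $n$, with limit $(\sqrt2-1)/(\sqrt3-\sqrt2)<1.31$. Since $1/b_2$ is increasing and larger than $1.99$, the derivative of $\log(NM^{-1/b_2})$ is at most $\frac1{n+1}-\frac{1.99}{n+2}<0$. Finally, $X'(n)\le\frac1{n+1}-\frac r{n+2}$, which is negative for $n\ge7$ because $r(7)>1.13>9/8$.
\end{proof}

Direct evaluation gives the following bounds.
\begin{equation}\label{eq:table}
\begin{array}{c|cccccc}
[n_1,n_2]&[5,5]&[6,6]&[7,12]&[13,22]&[23,26]&[27,27]\\ \hline
Y(n_1)<&0.400&0.317&0.253&0.080&0.022&0.0149\\
X(n_2)>&0.416&0.398&0.262&0.082&0.028&0.0154
\end{array}
\end{equation}
We shall also use
\begin{equation}\label{eq:2829}
X(28)<0.0034,\qquad X(29)<0 .
\end{equation}
To check the closest cases, note that to six decimals $r=1.240283$, $1.242221$, $1.244044$ for $n=27,28,29$. These give $X\approx0.01550$, $0.00330$, $-0.00853$, while $Y(27)\approx0.01484$.

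\subsection{Proof of Proposition~\ref{prop:signs}}
The inequality $b_1<c_1$ is equivalent to $n^2-2n-4>0$, which holds for $n\ge4$. So $\tau^{\loc}$ exists and is unique by Lemma~\ref{lem:D}. By \eqref{eq:ratio},
\begin{equation}\label{eq:D12}
2D_1(\tau)=2b_1\tau-\log\frac{N+\theta}{1+N\theta},\qquad
2D_2(\tau)=2b_2\tau-\log\frac{M+\theta}{1+M\theta}.
\end{equation}
In particular, $D_1(\tau)=0$ is the equation \eqref{eq:critical}. At $\theta=1/5$ we have $b_1<0.582$, and so
\[
\theta^{b_1}>0.39>\frac{10}{26}\ge\frac{1+N\theta}{N+\theta}.
\]
Thus $D_1<0$ there, which means that $q_n^{\loc}>6$.

{\flushleft Case 1: $n=4$.} For $j\ge2$, one has $b_j\ge1/2\ge c_j$. By Lemma~\ref{lem:D}, any $\tau'\in(0,\tau^{\loc})$ will do.

{\flushleft Case 2: $5\le n\le27$.} Take $\tau'=v_2/b_2$, so that $e^{-2\tau'}=M^{-1/b_2}$. By \eqref{eq:D12}, Lemma~\ref{lem:XY} and \eqref{eq:table},
\[
2D_1(\tau')<Y(n)-X(n)<0 .
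\]
Hence $\tau'<\tau^{\loc}$. Since $D_j(\tau)>b_j\tau-v_j$, it remains to prove the following.

{\flushleft\bf Claim:} $v_j/b_j\le v_2/b_2$ for all $j\ge2$.

By \eqref{eq:bj} and $\sinh^2v_j=n^2/(4j(n+j))$,
\[
b_j^2+\frac1{c_j^2b_j^2}=2(\lambda_j^2+\lambda_{j+1}^2)=2+\frac n{\sinh^2v_j}.
\]
As $c_j^{-2}=1+\sinh^{-2}v_j$, this says that $b_j^2=w(v_j)$, where $w=w(v)$ is the unique solution in $(0,1)$ of
\begin{equation}\label{eq:w}
nw=1+(1-w)^2\sinh^2v .
\end{equation}
The sequence $v_j$ decreases, so it suffices to show that $v/\sqrt{w(v)}$ increases on $(0,v_2]$. Differentiating \eqref{eq:w}, we find
\[
\frac{vw'}{2w}=\frac{v\,(1-w)^2\sinh v\cosh v}{1+(1-w^2)\sinh^2v}\le v\tanh v\cdot\frac{1-w}{1+w}.
\]
If $\sinh^2v\le2$, then $v\tanh v<0.94$. If $\sinh^2v>2$, then \eqref{eq:w} gives $27w>1+2(1-w)^2$, so $w>0.09$. Since $v\le v_2<1.34$ and $\tanh v\le27/31$, the right-hand side is then less than $0.98$. In both cases $vw'/(2w)<1$, which proves the Claim.

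{\flushleft Case 3: $n\ge28$.} Here $b_1<0.4393$. For $\theta=N^{-9/4}$,
\[
N\theta^{b_1}>29^{0.0115}>1.03>1+N\theta .
\]
So $D_1<0$ at this point, and $\theta^{\loc}<N^{-9/4}$.

Now let $\theta=\theta^{\loc}$. Eliminating $\tau$ from \eqref{eq:D12} gives
\[
2rD_2(\tau^{\loc})=\log\frac{N+\theta}{1+N\theta}-r\log\frac{M+\theta}{1+M\theta}
\le X(n)-\theta\Bigl(N-rM-\frac1N-\frac{N^2\theta}2\Bigr).
\]
We have $N-rM>9.3$, $1/N<0.04$ and $N^2\theta/2<0.22$. Therefore
\[
2rD_2(\tau^{\loc})<X(n)-9\theta^{\loc}.
\]
For $n\ge29$ this is negative by Lemma~\ref{lem:XY} and \eqref{eq:2829}. For $n=28$, the identity $\theta^{b_1}=(1+N\theta)/(N+\theta)>1/N$ gives $\theta^{\loc}>29^{-1/b_1}>4.6\cdot10^{-4}$. Hence $9\theta^{\loc}>0.004>X(28)$. \qed

\section{From local to global in high dimensions}\label{sec:global}

For $n\le27$, Propositions~\ref{prop:criterion} and~\ref{prop:signs} already determine all sharp exponents. For $n\ge28$ they leave a range of $q$ undecided. In that range we prove that sharpness, once lost, cannot return.

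\begin{proposition}\label{prop:key}
Let $n\ge28$ and $0<\theta\le N^{-9/4}$, and let $f$ be a nonconstant maximizer for $\kappa(\theta)$. Then the function
\[
F(s):=\log\frac{\sum_ks^{\lambda_k}\|f_k\|_2^2}{\|f\|_{1+s}^2},\qquad0<s<1,
\]
satisfies $F'(\theta)>0$.
\end{proposition}

\begin{corollary}\label{cor:monotone}
Let $n\ge28$ and $0<\theta_1<\theta_2\le N^{-9/4}$. If $\kappa(\theta_1)>1$, then $\kappa(\theta_2)>1$.
\end{corollary}

\subsection{Proof of Proposition~\ref{prop:key}}
The proof uses the three lemmas of Appendix~\ref{app}. Write $\kappa=\kappa(\theta)$ and
\[
u=f^\theta,\qquad d\nu=f^p\,d\sigma=u^q\,d\sigma,\qquad m=\E f,\qquad a_k=\frac{\theta^{\lambda_k}\|f_k\|_2^2}\kappa .
\]
Then $\nu$ is a probability measure, $P_{2\tau}f=\kappa u$, and $\sum_ka_k=1$. Put
\[
S=\sum_k\lambda_ka_k=\langle u,\Lambda f\rangle,\qquad x=\frac1{a_0}-1=\frac\kappa{m^2}-1 .
\]
Since $f$ is not constant, $x>0$. With $\Ent(g)=\E g\log g-\E g\log\E g$, we have $\Ent(f^p)=q\,\E_\nu\log u$. Differentiation gives
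\[
\theta F'(\theta)=S-\frac{2\theta}{p^2}\Ent(f^p)=S-\frac2p\,\E_\nu\log u .
\]
Suppose, for a contradiction, that
\begin{equation}\label{eq:contra}
pS\le2\,\E_\nu\log u .
\end{equation}

{\flushleft\bf Claim I:} $x<1/8$.

Since $P_t$ is a symmetric Markov semigroup, the elementary inequality
\[
(y^{p/2}-z^{p/2})^2\le\frac{p^2}{4\theta}(y-z)(y^\theta-z^\theta)\qquad(y,z>0)
\]
gives the Stroock--Varopoulos inequality $\langle f^{p/2},\Lambda f^{p/2}\rangle\le p^2S/(4\theta)$. Combining it with \eqref{eq:contra} and Lemma~\ref{lem:LSI}, we obtain
\[
\frac{p^2S}{2\theta}\le\Ent(f^p)\le\frac{p^2S}{4\theta}+\frac n2\log n .
\]
Therefore
\[
1-a_0\le S\le2\theta n\log n\le2N^{-5/4}\log N\le2\cdot29^{-5/4}\log29<\frac19,
\]
and Claim I follows.

{\flushleft\bf Claim II:} $2\,\E_\nu\log u\le\log(1+x)+\theta(e^x-1)$.

Put $w=1-1/(mu)$. This is a bounded function with $w<1$. Since $\E_\nu(1/u)=\E f=m$, it has mean zero under $\nu$. For real $s$, consider
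\[
\phi=\frac{1+s}\kappa f-\frac sm .
\]
The Euler--Lagrange equation gives $P_{2\tau}\phi=(1+s)u-s/m=u(1+sw)$, and
\[
\kappa\langle\phi,P_{2\tau}\phi\rangle=(1+s)^2-2s(1+s)+\frac{\kappa s^2}{m^2}=1+s^2x .
\]
Since $\|P_\tau\|_{2\to q}^2=\kappa$, we have $\|P_{2\tau}\phi\|_q^2\le\kappa\langle\phi,P_{2\tau}\phi\rangle$. That is,
\begin{equation}\label{eq:subg}
\|1+sw\|_{L^q(\nu)}^2\le1+s^2x\qquad(s\in\mathbb R).
\end{equation}

Next let $K=\sum_k\theta^{\lambda_k}d_k$ be the maximum of the kernel of $P_{2\tau}$. Then $mu\le m^2K/\kappa\le K$. Put $L=\log(1/\theta)$, so that $L>7$. From $\lambda_k\ge k/\sqrt n$ and $d_k\le\binom{n+k}k$ we get
\[
\log K\le-N\log\bigl(1-e^{-L/\sqrt n}\bigr)\le\frac{N\sqrt n}L\le\frac{N^{3/2}}7 .
\]
On the other hand, $q>N^{9/4}$, so $q>1900$ and $q>12N^{3/2}$. Consequently
\[
-\log(1-w)=\log(mu)\le\frac q{26}-1 .
\]
By \eqref{eq:subg} and Lemma~\ref{lem:log}, $2\,\E_\nu\log(mu)\le\theta(e^x-1)$. Since $1/m^2\le\kappa/m^2=1+x$, Claim II follows.

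{\flushleft\bf Claim III:} $(1+x)S\ge x+\frac23x^2$.

Put $\xi=a_1/a_0=\theta\|f_1\|_2^2/m^2$ and $y=x-\xi=\sum_{k\ge2}a_k/a_0$. As $\theta N<1/32$, Lemma~\ref{lem:coercive} applies to $f/m$ and gives
\[
1+x\ge\frac1{m^2}\ge1+\xi+3\xi^2 .
\]
Thus $y\ge3\xi^2$. If $y<x/4$, then $\xi>3x/4$ and $y\ge\frac{27}{16}x^2$. If $y\ge x/4$, then $y\ge2x^2$ by Claim I. Since $\lambda_k\ge1+b_1>1.4$ for $k\ge2$, in both cases
\[
(1+x)S\ge x+0.4\,y\ge x+\frac23x^2 .
\]

It remains to combine the claims. For $0<x<1/8$,
\[
(1+x)\log(1+x)\le x+\frac{x^2}2,\qquad(1+x)(e^x-1)\le x+3x^2 .
\]
Hence Claim III, \eqref{eq:contra} and Claim II give
\[
px+\frac23x^2\le(1+x)pS\le px+\Bigl(\frac12+3\theta\Bigr)x^2 .
\]
This is impossible, because $x>0$ and $\theta<10^{-3}$. \qed

\subsection{Proof of Corollary~\ref{cor:monotone}}
Let $\theta$ be a point at which the continuous function $\kappa$ attains its maximum on $[\theta_1,\theta_2]$. Then $\kappa(\theta)>1$, so a maximizer at $\theta$ is nonconstant. By Proposition~\ref{prop:key}, for $s$ slightly larger than $\theta$,
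\[
\log\kappa(s)\ge F(s)>F(\theta)=\log\kappa(\theta).
\]
This forces $\theta=\theta_2$. \qed

\section{Proofs of the main theorems}

\subsection{Proofs of Theorem~\ref{thm:A} and Corollary~\ref{cor:pairs}}
For every $n\ge4$ and $q<q_n^{\loc}$, we have $D_1(\tau)<0$. So $(2,q)$ is not sharp, by Proposition~\ref{prop:criterion}. We now separate the two ranges of Proposition~\ref{prop:signs}.
\begin{itemize}
\item Let $4\le n\le27$. For $q\ge q_n^{\loc}$, all the $D_j(\tau)$ are nonnegative, so $(2,q)$ is sharp. Hence the theorem holds with $q_n=q_n^{\loc}$.
\item Let $n\ge28$, and put $\Sigma=\{\theta:\kappa(\theta)=1\}$. This set is closed in $(0,1)$. It contains all small $\theta$, because $D_j(\tau)>\tau/\sqrt n-v_1$ for every $j$. It does not contain $\theta^{\loc}$, because $D_1(\tau^{\loc})=0$ and $D_2(\tau^{\loc})<0$. So $\Sigma\subset(0,\theta^{\loc})\subset(0,N^{-9/4})$. By Corollary~\ref{cor:monotone}, $\Sigma=(0,\theta_n]$ for some $\theta_n<\theta^{\loc}$. Put $q_n=1+1/\theta_n$.
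\end{itemize}
This proves Theorem~\ref{thm:A}.

The identities defining $\kappa$ give $\topt(q',2)=\topt(2,q)=\frac12\topt(q',q)$, and $\tau(\cdot,\cdot)$ satisfies the same relations. This is the first assertion of Corollary~\ref{cor:pairs}. For the second, let $p$ denote any exponent in $(1,q_n']$ and let $q\ge q_n$. Then
\[
\topt(p,q)\le\topt(p,2)+\topt(2,q)=\tau(p,2)+\tau(2,q)=\tau(p,q).
\]
\qed

\subsection{Proof of Theorem~\ref{thm:B}}
Write $\theta_n=1/(q_n-1)=e^{-2\tau_n}$, so that $\theta_n<1/5$. For $q<q_n$ close to $q_n$, put
\[
\eta=\theta-\theta_n\asymp q_n-q,\qquad T=\topt(2,q)-\tau>0 .
\]
For $s\ge0$, we have $\kappa(\tau+s,\theta)>1$ exactly when $s<T$. Since $\topt(2,q)\le\topt(2,q_n)=\tau_n$,
\begin{equation}\label{eq:trivial}
T\le\tau_n-\tau=O(\eta).
\end{equation}
Below, $c$ and $C$ are positive constants independent of $\eta$ and $s$.

{\flushleft Case 1: $4\le n\le27$.} By \eqref{eq:sumD} and Proposition~\ref{prop:signs}, for all small $\eta\ge0$,
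\begin{equation}\label{eq:gaps}
c\eta\le\theta^{\lambda_2}-\gamma_2\le C\eta,\qquad\theta^{\lambda_3}-\gamma_3\le-c,\qquad\theta^{\lambda_k}<\gamma_k\quad(k\ge4).
\end{equation}
The first bound uses $D_1'(\tau^{\loc})>0$. A maximizer at $\theta_n$ must therefore give equality in \eqref{eq:HLS} and have no components of degree $k\ge3$. For $a>0$, the function $\varphi_a$ is not a polynomial in $\omega_1$. So the only maximizer at $\theta_n$ is the constant $1$.

For the lower bound on $T$, combine \eqref{eq:conformal}, \eqref{eq:conformal-size} and \eqref{eq:gaps}. For $t=\tau+s$ and small $a$,
\[
\langle\varphi_a,P_{2t}\varphi_a\rangle-\|\varphi_a\|_p^2\ge-Csa^2+c\eta a^4-Ca^6 .
\]
With $a^2=c\eta/(2C)$, the right-hand side is positive whenever $s<c^2\eta^2/(4C^2)$. Hence $T\ge c^2\eta^2/(4C^2)$.

For the upper bound, take any sequence $\eta\to0$ and maximizers $f$ for $(t,\theta)$, where $t=\tau+T/2$. They are nonconstant. By \eqref{eq:trivial} and Lemma~\ref{lem:max}, they converge uniformly to $1$. Now \eqref{eq:HLS}, \eqref{eq:gaps} and Lemma~\ref{lem:small} give
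\[
0<\sum_{k\ge1}\bigl(e^{-2t\lambda_k}-\gamma_k\bigr)\|f_k\|_2^2\le-cT\varepsilon^2+C\eta\varepsilon^4-c\varepsilon^6 .
\]
Thus $cT\le C\eta\varepsilon^2-c\varepsilon^4\le C^2\eta^2/(4c)$. Since the sequence was arbitrary, $T=O(\eta^2)$.

{\flushleft Case 2: $n\ge28$.} Take a sequence $\theta\downarrow\theta_n$ and maximizers $f$ for $\kappa(\theta)>1$. By Lemma~\ref{lem:max}, we may assume that they converge uniformly to a maximizer $f^*$ at $\theta_n$. Since $\tau_n>\tau^{\loc}$, we have $\theta_n^{\lambda_2}<\gamma_2(\theta_n)$. If $f^*$ were constant, then \eqref{eq:HLS} and Lemma~\ref{lem:small} would give
\[
0<\sum_{k\ge2}\bigl(\theta^{\lambda_k}-\gamma_k\bigr)\|f_k\|_2^2\le-c\varepsilon^4+C\varepsilon^6
\]
with $\varepsilon\to0$, which is absurd. So $f^*$ is a nonconstant function giving equality in the critical inequality.

Apply Proposition~\ref{prop:key} to $f^*$. We have $F(\theta_n)=0$ and $F'(\theta_n)>0$, so $F(\theta)\ge c\eta$ for small $\eta$. The function $t\mapsto\log\langle f^*,P_{2t}f^*\rangle$ is Lipschitz near $\tau_n$. Hence
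\[
\log\kappa(\tau+s,\theta)\ge c\eta-Cs
\]
for small $s$, and $T\ge c\eta/C$. Together with \eqref{eq:trivial}, this proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:C}}
Let $n\ge28$ and $L_n=\log(q_n-1)$. It suffices to prove the expansion for $L_n$. Put
\[
G(y)=\sqrt{y(1+y)},\qquad H(y)=(1+y)\log(1+y)-y\log y .
\]
The ratio $H/G$ tends to $0$ at both ends of $(0,\infty)$, and
\[
\Bigl(\frac HG\Bigr)'=-\frac{(1+y)\log(1+y)+y\log y}{2G^3}.
\]
The numerator is strictly convex, vanishes at $0$, is negative near $0$, and tends to infinity. So it has a unique positive zero $y_*$, which is simple. Thus $H/G$ has a unique and nondegenerate maximum at $y_*$. Moreover, $A=(H/G)(y_*)$ and $B=(H/G^2)(y_*)$.

{\flushleft\bf Upper bound.} By Lemma~\ref{lem:D},
\[
2\sum_{j=1}^{k-1}D_j(\tau)>2\tau(\lambda_k-1)-\log\binom{n+k-1}{k-1}.
\]
We have $\log\binom{n+k-1}{k-1}\le nH(k/n)$ and $\lambda_k\ge\sqrt{n-1}\,G(k/n)$. So Proposition~\ref{prop:criterion} gives
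\[
L_n\le\sup_{y\ge2/n}\frac{nH(y)}{\sqrt{n-1}\,G(y)-1}.
\]
For $y\ge2/n$, one has $\sqrt{n-1}\,G(y)>4/3$, so the quotient is at most $5\sqrt n\,H/G$. At $y_*$ it exceeds $A\sqrt n$. The supremum may therefore be restricted to a fixed compact subinterval of $(0,\infty)$. On that interval the quotient equals
\[
\sqrt n\,\frac HG+\frac H{G^2}+O(n^{-1/2})\le A\sqrt n+B-c\sqrt n\,(y-y_*)^2+C|y-y_*|+O(n^{-1/2}),
\]
with absolute constants $c,C>0$. Hence $L_n\le A\sqrt n+B+O(n^{-1/2})$.

{\flushleft\bf Lower bound.} Take $k=\lceil y_*n\rceil$. Let $Z_k(\omega_1)$ be the zonal harmonic of degree $k$ with $Z_k(1)=1$. It satisfies $\|Z_k\|_2^2=1/d_k$, and the Gegenbauer polynomial $Z_k$ satisfies $|Z_k'|\le Z_k'(1)=\lambda_k^2$ on $[-1,1]$. Let
\[
U=\{\omega:\omega_1\ge1-1/(2\lambda_k^2)\},\qquad f=\mathbf 1_U/\sigma(U).
\]
Then $Z_k\ge1/2$ on $U$, so $\|f_k\|_2^2\ge d_k/4$. Since $\lambda_k^2\asymp n$, we have $\log(1/\sigma(U))=O(n\log n)$. Sharpness at $\theta_n$, together with $\theta_n<N^{-9/4}$, now yields
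\[
1+\frac14\theta_n^{\lambda_k}d_k\le\|f\|_{q_n'}^2=\sigma(U)^{-2/q_n}\le1+O(\theta_nn\log n).
\]
Thus $(\lambda_k-1)L_n\ge\log d_k-O(\log n)$. By Stirling's formula, $\log d_k=nH(y_*)+O(\log n)$. Also $\lambda_k=\sqrt n\,G(y_*)+O(n^{-1/2})$. Therefore
\[
L_n\ge A\sqrt n+B-O(n^{-1/2}\log n).
\]
\qed

\appendix

\section{Three technical inequalities}\label{app}

\subsection{A defective logarithmic Sobolev inequality}

\begin{lemma}\label{lem:LSI}
If $n\ge28$ and $g$ is smooth with $\|g\|_2=1$, then
\[
\Ent(g^2)\le\langle g,\Lambda g\rangle+\frac n2\log n .
\]
\end{lemma}

\begin{proof}
Beckner's inequality \cite{B92}, which is the derivative of \eqref{eq:HLS} at $p=2$, states that
\[
\Ent(g^2)\le2\sum_{k\ge1}\beta_k\|g_k\|_2^2,\qquad\beta_k=\sum_{j=0}^{k-1}\frac n{n+2j}.
\]
By convexity,
\[
2\beta_k\le\int_{-1/2}^{k-1/2}\frac{2n\,dy}{n+2y}=n\log\Bigl(1+\frac{2k}{n-1}\Bigr).
\]
Apply $\log z\le\log R-1+z/R$ with $R=2n^{3/2}/(n-1)$. This gives
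\[
2\beta_k\le\frac k{\sqrt n}+\frac n2\log n+n\Bigl(\log\frac{2n}{n-1}-1+\frac1{2\sqrt n}\Bigr).
\]
The last term is negative for $n\ge28$, and $k/\sqrt n\le\lambda_k$.
\end{proof}

\subsection{A bound for the first harmonic}

\begin{lemma}\label{lem:coercive}
Assume $\theta N\le1/32$. Let $g\ge0$ be bounded with $\E g=1$, and put $\xi=\theta\|g_1\|_2^2$. Then
\[
\|g\|_p^2\ge1+\xi+3\xi^2 .
\]
\end{lemma}

\begin{proof}
After a rotation, $g_1=N\mu\omega_1$ with $\mu=\E(g\omega_1)\in[0,1]$. Thus $\xi=\theta N\mu^2$. The function $\ell=1+\theta g_1$ is positive, and H\"older's inequality gives
\begin{equation}\label{eq:holder}
1+\xi=\E g\ell\le\|g\|_p\|\ell\|_q .
\end{equation}

For $|z|<1$, put $J_q(z)=\frac12[(1+z)^q+(1-z)^q]$. Since $J_{q-2}\le J_q^{(q-2)/q}\le J_q$, we have $J_q''\le q(q-1)J_q$. As $J_q(0)=1$ and $J_q'(0)=0$, it follows that $J_q(z)\le\cosh(\sqrt{q(q-1)}\,z)$. Using the symmetry of $\omega_1$ and $q(q-1)\theta^2=p$, we obtain
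\[
\E\ell^q\le I(\sqrt p\,N\mu),\qquad\text{where }I(y):=\E e^{y\omega_1}.
\]
The function $I$ satisfies $I''+nI'/y=I$. So $\phi=I'/I$ satisfies $\phi'+\phi^2+n\phi/y=1$. Put $\psi(y)=y/N-y^3/(4N^3)$. For $0<y\le\sqrt p\,N$,
\[
\psi'+\psi^2+\frac{n\psi}y-1=\frac{y^2}{N^2}\Bigl[\Bigl(1-\frac{y^2}{4N^2}\Bigr)^2-\frac{N+2}{4N}\Bigr]\ge0,
\]
because $(1-p/4)^2>1/2$. Hence $(\psi-\phi)\,y^n\exp\int_0^y(\psi+\phi)$ is nondecreasing on this interval, and it vanishes at $0$. Thus $\phi\le\psi$, and integration gives
\[
\log I(y)\le\frac{y^2}{2N}\Bigl(1-\frac{y^2}{8N^2}\Bigr).
\]
Since $p/q=\theta$ and $4\xi\le\mu^2/8$, we conclude that
\[
\log\|\ell\|_q^2\le\xi\Bigl(1-\frac{\mu^2}8\Bigr)\le\xi-4\xi^2 .
\]
By \eqref{eq:holder}, $\log\|g\|_p^2\ge2\log(1+\xi)-\xi+4\xi^2\ge\xi+3\xi^2$. The lemma follows.
\end{proof}

\subsection{A logarithmic moment bound}

\begin{lemma}\label{lem:log}
Let $q\ge1900$ and $x\ge0$. Let $w<1$ be a bounded random variable on a probability space with measure $\nu$. Assume that $\E_\nu w=0$, that $-\log(1-w)\le q/26-1$, and that
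\[
\|1+sw\|_{L^q(\nu)}^2\le1+s^2x\qquad(s\in\mathbb R).
\]
Then
\[
\E_\nu[-\log(1-w)]\le\frac{e^x-1}{2(q-1)} .
\]
\end{lemma}

\begin{proof}
We have
\[
-\log(1-w)=w+\frac{w^2}2+\frac{w^3}3+w^4\int_0^1\frac{y^3\,dy}{1-yw}.
\]
The integral is at most $1/4$ if $w\le0$. If $0<w<1$, it is at most $-\log(1-w)/w\le1-\log(1-w)$. In both cases it is at most $q/26$. It therefore suffices to prove
\begin{equation}\label{eq:poly}
\E_\nu\Bigl[\frac{w^2}2+\frac{w^3}3+\frac q{26}w^4\Bigr]\le\frac{e^x-1}{2(q-1)} .
\end{equation}

By Taylor's formula, $|1+z|^q-\sum_{i=0}^3\binom qiz^i$ is nonnegative for all real $z$, and is at least $\binom q4z^4$ for $z\ge0$. Hence, for $0\le\rho\le1$ and all real $z$,
\[
\frac{1+\rho}2|1+z|^q+\frac{1-\rho}2|1-z|^q
\ge1+\rho qz+\binom q2z^2+\rho\binom q3z^3+\frac{1-\rho}2\binom q4z^4 .
\]
Take $z=sw$, with $s=\sqrt{2/q}$ and $\rho=2/((q-2)s)<0.033$. The expectation of the left-hand side is at most $(1+s^2x)^{q/2}\le e^x$. Subtracting $1$ and dividing by $2\binom q2s^2=2(q-1)$, we get
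\[
\E_\nu\Bigl[\frac{w^2}2+\frac{w^3}3+\frac{(1-\rho)(q-2)(q-3)}{24q}\,w^4\Bigr]\le\frac{e^x-1}{2(q-1)} .
\]
For $q\ge1900$, the coefficient of $w^4$ exceeds $q/26$. This proves \eqref{eq:poly}.
\end{proof}

\end{document}
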